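\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,bm,hyperref}
\newtheorem*{corrformula}{Correspondence formula}
\newtheorem*{glueformula}{Gluing formula}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathbf}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tev}{\underline{ev}}
\newcommand{\tc}[1]{\check\rvert_{#1}}

\title{A tropical correspondence formula for every toric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parker's three dimensional tropical correspondence formula computes Gromov--Witten invariants in every genus at once, under a convexity assumption. For absolute invariants, that assumption leaves three manifolds. We remove it. The primary invariants of any smooth projective toric threefold, relative to any union of toric divisors, are finite weighted counts of tropical curves in a polyhedron which need not be convex.

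The new contributions come from unbalanced vertices on the boundary of this polyhedron. We compute their weights by a finite tropical recursion, each step of which divides by $2\sin(k\lambda/2)$ for some $k$. This gives a sharp bound on the denominators of the generating functions, and a tropical formula for blowups of $\mathbb CP^3$ at any number of points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective toric threefold, and let $D$ be a union of toric divisors, possibly empty. Call the primitive generator $s$ of a ray in the fan \emph{special} if its divisor is not part of $D$. Let $\phi_s$ be the function which is linear on each cone, is $1$ at $s$, and vanishes on the other rays. Holomorphic curves in $(X,D)$ degenerate to tropical curves in
\[P:=\{x\in\R^3:\phi_s(x)\le 1\text{ for all special }s\}.\]
A vertex $v$ on the face $\phi_s=1$ may be unbalanced, in which case it is balanced by adding $d_{v,s}$ copies of $s$. The integer $d_{v,s}$ is an intersection number with the divisor of $s$. Where $P$ is concave, it can be negative.

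Parker \cite{3d} proves a tropical correspondence formula under his Assumptions 4.1 and 4.2, which rule out negative $d_{v,s}$. These assumptions force the special divisors to be nef. For $D=\emptyset$ they allow only $\mathbb CP^3$, $\mathbb CP^2\times\mathbb CP^1$ and $(\mathbb CP^1)^3$. We make no assumption of this kind.

\begin{corrformula}
For every pair $(X,D)$, every class $\beta\neq0$, every list $\bm\alpha$ of $m$ contact vectors, and every primary constraint $\theta$,
\[\int_{[\mathcal M_{\beta,\bm\alpha}]}\lambda^{2g-2+m}ev^*\theta=W(\theta).\]
\end{corrformula}

Here $W(\theta)$ is a finite sum over tropical curves $\gamma$ in $P$ which are \emph{general} (Definition \ref{general}). Each counts with a combinatorial multiplicity times a weight $F_\gamma$, as in equation (\ref{W}). The main work is to calculate $F_\gamma$. As in \cite{3d}, one ingredient is a

\begin{glueformula}
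\[F_\gamma=\sum_{(\gamma'_v)}m_{\gamma'}\prod_v\frac{F_{\gamma'_v}}{\abs{\Aut\gamma'_v}}\]
\end{glueformula}

In this formula $\gamma'_v$ is a general curve in the tangent cone of $P$ at the vertex $v$, and $m_{\gamma'}$ is a combinatorial factor; see (\ref{gf}). The formula says nothing about a curve with a single vertex. Write
\[[k]:=2\sin(k\lambda/2),\]
and write $\abs\alpha$ for the divisibility of an integral vector. We call external edges \emph{legs}. The following weights are known from \cite[Theorem 1.1 and Sections 4, 6.4, 6.5]{3d}.
\begin{equation}\label{initial}
\begin{array}{ll}
\text{interior vertex with legs }\alpha,\alpha',-\alpha-\alpha'\text{ and }\abs{\alpha\wedge\alpha'}=k>0: & [k]/k\\
\text{interior vertex with legs }\alpha,-\alpha,0: & \lambda\\
\text{interior line with derivative }\alpha\text{ and no vertex}: & 1/\abs\alpha\\
\text{vertex on a flat part of a face, with the single leg }-s: & 1/\lambda
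\end{array}
\end{equation}
We call a vertex whose only edge has derivative $-s$ a \emph{leaf}. Our main result supplies all the remaining weights.

\begin{thm}\label{vertex}
Let $K$ be the tangent cone of $P$ at a boundary point, let $J$ be the set of special vectors with $\phi_s=1$ there, and let $\Lambda$ be the linear space of translations of $K$. Let $\gamma$ be a general curve in $K$ with a single vertex, which lies on $\Lambda$ and is not a leaf. Then $\gamma$ has a leg $\alpha$ outside the span of $\Lambda$ and $J$. Choose $s\in J$ and put $k=\abs{\alpha\wedge s}$.
\begin{enumerate}
\item If $\gamma$ has two legs and $\Lambda$ is spanned by a primitive vector $u$, then
\[F_\gamma=\frac1{\abs{\det(\alpha,s,u)}}\,\frac{k\lambda/2}{\sin(k\lambda/2)}.\]
\item In every other case, choose a rational linear function $\ell$ which vanishes on $\Lambda$ and $J\setminus\{s\}$ and has $\ell(\alpha)=\ell(s)=1$. Then
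\begin{equation}\label{relation}
F_\gamma=-\frac{k\lambda/2}{\sin(k\lambda/2)}\sum_{\gamma'\ne\gamma^+}\ell(\gamma')\frac{F_{\gamma'}}{\abs{\Aut\gamma'}}.
\end{equation}
The sum is over the types of general curves in $K$ having the legs of $\gamma$, except that $\alpha$ is replaced by $\alpha-s$. The omitted curve $\gamma^+$ is obtained from $\gamma$ by bending that one leg. The number $\ell(\gamma')$ is the value of $\ell$ on the leg $\alpha-s$ of the smallest curve of type $\gamma'$ with integral vertices and edge lengths.
\end{enumerate}
\end{thm}

\begin{thm}\label{terminates}
Fix a choice of $s\in J$ for each tangent cone. Then finitely many applications of the gluing formula and Theorem \ref{vertex} reduce any $F_\gamma$ to the weights (\ref{initial}).
\end{thm}

In the convex case every weight is a polynomial in the $[k]$ times a power of $\lambda$. In general there are denominators, and the recursion shows which ones.

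\begin{cor}\label{poles}
Let $d$ be the total intersection number of $\beta$ with the special divisors, and let $z$ be the number of zero vectors in $\bm\alpha$. Then $\lambda^{d-z}W(\theta)$ is a polynomial over $\mathbb Q$ in $[1],[2],\dotsc$, divided by a product of factors $[k]$. For each $k$ in the denominator, $\beta=k\beta'+\beta''$ with $\beta'\ne0$ effective and $\beta''$ effective or zero.
\end{cor}

The closest earlier work is as follows. The framework of general curves and gluing is Parker's \cite{3d}, as is the device of finding relations by moving a constraint. He treats contributions from a non-nef boundary in dimension two in \cite{tec}. Absolute invariants of toric threefolds can also be computed by localization \cite{MOOP}. Maulik and Ranganathan \cite{MR} prove the GW/PT correspondence for all toric pairs, and show by induction that one calculation determines all the series. For negative normal bundles their argument passes to equivariant invariants and local curves. Theorem \ref{vertex} handles those cases by an explicit tropical relation, with no equivariant input. To our knowledge, no formula of Parker's kind was known for arbitrary toric pairs.\footnote{Corollary B of \cite{Koy} asserts a strict inequality between absolute and logarithmic genus one invariants of $\mathbb CP^3$, which is at odds with the formula for absolute invariants in \cite{3d}. We take from \cite{3d} only the facts listed in Section \ref{exploded} and the weights (\ref{initial}). The first and last of those weights have independent algebraic derivations in \cite{Bou} and \cite{BP}.}

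Like Parker's weights, ours are given by a recursion, and we do not have a closed formula for all of them. We treat only primary, non-equivariant invariants.

Section \ref{formula} states the correspondence and gluing formulae precisely. Section \ref{relations} deduces Theorems \ref{vertex} and \ref{terminates} from them. Section \ref{examples} contains examples and the proof of Corollary \ref{poles}. Section \ref{exploded}, which does not depend on Sections \ref{relations} and \ref{examples}, proves the two formulae.

\section{Correspondence formula}\label{formula}

Let $x\in P$, and let $J$ be the set of special vectors with $\phi_s(x)=1$. We call these the vectors special at $x$. They are generators of the smallest cone containing $x$. For $s\in J$, let $h_s(y)$ be minus the one-sided derivative of $\phi_s$ at $x$ in the direction $y$. The functions $h_s$ are integral and piecewise linear, and
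\[h_s(y+ts')=h_s(y)-t\delta_{ss'}\qquad(s,s'\in J,\ t\in\R).\]
The \emph{local model} at $x$ is the cone $K=\{h_s\ge0\text{ for all }s\in J\}$ together with $J$ and the $h_s$. Let $\Lambda$ be the linear space of translations preserving every $h_s$, and put
\[L:=\Lambda\oplus\operatorname{span}J.\]
A point $y\in K$ has its own local model, and
\begin{equation}\label{bigger}
\Lambda_y\supset\Lambda+\R y,\qquad L_y\supset L+\R y.
\end{equation}
Both $P$ and $K$ are stratified according to local model, and a stratum has tangent space the corresponding $\Lambda$. If $L\ne\R^3$, there are three possibilities:
\begin{itemize}
\item $\abs J=1$ and $\dim\Lambda=1$, which we call a \emph{fold};
\item $\abs J=1$ and $\Lambda=0$, which can occur only at $x=s$;
\item $\abs J=2$ and $\Lambda=0$, which can occur only at the sum of the two vectors in $J$.
\end{itemize}

Let $Q$ be $P$ or a local model. Tropical curves in $Q$ are as in \cite[Section 2]{3d}: they are connected and parametrized, with integral derivatives and labeled legs. We require that the image is not a point, and that the interior of each edge lies in one stratum. The balancing condition at a vertex $v$ is
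\begin{equation}\label{balance}
\sum_{e}\alpha_e+\sum_{s\in J_v}d_{v,s}\,s=0\qquad\text{for some }d_{v,s}\in\Z,
\end{equation}
where the $\alpha_e$ are the derivatives of the edges leaving $v$. Put $d_s=\sum_vd_{v,s}$, let $m$ be the number of legs, and put
\[n:=m+\sum_sd_s.\]
This is the complex virtual dimension. For $Q=P$ we fix $d_s$ to be the intersection number of $\beta$ with the divisor of $s$. In a local model the legs determine $d_s$.

A \emph{star} is a local model together with a list of integral vectors in $K$, not all zero, whose sum lies in the span of $J$. The legs of a curve in $K$ form a star, and so do the edges at any vertex.

The \emph{type} of $\gamma$ records its graph, its derivatives, and the strata containing its vertices and edges. Curves of this type form an open subset $P_\gamma$ of an affine space. Its lattice $\Lambda_\gamma$ consists of the integral variations of vertex positions and edge lengths. For a line without vertices, $\Lambda_\gamma$ is instead the lattice of integral translations modulo the direction of the line. The map $\tev:P_\gamma\to\R^N$ records the position of each leg $\alpha$ in $\R^3/\R\alpha$.

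\begin{defn}\label{general}
A curve $\gamma$ is general if $\dim P_\gamma=n$ and $\tev$ is injective on $P_\gamma$.
\end{defn}

A general curve has no contracted internal edge. It also has no vertex $v$ whose edges are all nonzero and parallel to one vector in $\Lambda_v$, because such a vertex \emph{slides} without changing $\tev$.

\begin{lemma}\label{finite}
For fixed legs and fixed $d_s$, there are finitely many types of general curves.
\end{lemma}

\begin{proof}
Let $f$ be a strictly convex function on the fan of $X$, and choose $c$ so that every $cf+\phi_s$ is convex. (In a local model, use the derivatives of these functions at $x$.) For $g$ linear on cones and $p$ any point of $\gamma$, put
\[\kappa_p(g)=\sum_e\partial_{\alpha_e}g+\sum_{s\in J_p}d_{p,s}\,g(s).\]
Near $p$, the function $g$ is linear in the directions $J_p$. So (\ref{balance}) gives $\kappa_p(g)\ge0$ when $g$ is convex. The sum $\sum_p\kappa_p(f)$ depends only on the legs and the $d_s$. For $s\in J_p$ we have $\partial_{\alpha_e}\phi_s\le0$, so $d_{p,s}\ge\kappa_p(\phi_s)\ge-c\,\kappa_p(f)$. Therefore $\sum\abs{d_{p,s}}$ is bounded.

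Adding boundedly many legs $\pm s$ now makes $\gamma$ a balanced curve in $\R^3$. Its projection to each coordinate plane is dual to a subdivision of a bounded lattice polygon. So its image lies in boundedly many lines, covered with bounded weights. As no vertex slides, each vertex has a zero leg, or lies where two of these lines meet, or lies where one of them changes stratum. This bounds the number of vertices and the derivatives.
\end{proof}

We next describe constraints, following \cite[Sections 2 and 4.1]{3d}. A local model $K$ is the non-special part of the fan of a toric pair with special vectors $J$, so we can treat $P$ and $K$ together. Each leg $\alpha$ has an evaluation space. This is a toric pair, whose fan is the projection along $\alpha$ of the cones containing $\alpha$. In a local model, its special vectors are the images of those $s\in J$ with $h_s(\alpha)=0$.

A \emph{primary constraint} is a class $\theta\in H^{2n}(Y;\mathbb Q)$, where $Y$ is a smooth projective toric variety obtained from the product of the evaluation spaces by subdividing non-special cones. For each cone $\sigma\subset\R^N$ of codimension $n$, let $\Lambda_\sigma$ be its lattice, and let $m_\sigma$ be the integral of $\theta$ over the corresponding orbit closure \cite{FS}. Choose a generic $\epsilon\in\R^N$. If $Q=P$, take $\epsilon$ close to $0$. If $Q$ is a local model, take $\epsilon$ close to minus the sum of the special vectors of $Y$. Define
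\begin{equation}\label{W}
W(\theta):=\sum_\sigma m_\sigma\sum_{\tev(\gamma)\in\sigma+\epsilon}\abs{\Z^N/(\tev\,\Lambda_\gamma+\Lambda_\sigma)}\frac{F_\gamma}{\abs{\Aut\gamma}},
\end{equation}
where $\gamma$ runs over general curves. The correspondence formula holds for local models as well as for $P$. In particular, $W(\theta)$ is independent of $\epsilon$. The same applies to tuples of curves, each in its own local model, with the product of their weights.

An integral linear map $\mu:\R^N\to\R^n$ which kills the special vectors gives a constraint $\mu^*pt$. For this constraint, $W$ counts the curves over a generic value of $\mu\circ\tev$, with multiplicity the absolute value of the determinant of $\mu\circ\tev$ on $\Lambda_\gamma$.

The gluing formula uses the class $\Delta_e$ of the diagonal in the square of the evaluation space of an internal edge $e$. Using subscripts $\pm$ for the two copies of $\R^3/\R\alpha_e$, its weighted cones are as follows.
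\begin{itemize}
\item If no vector is special along $e$, take the diagonal.
\item If only $s$ is special, choose integral coordinates $(y,z)$ with $y(s)=0$ and $h_s=z-\varphi(y)$. Take the corner locus of $\max(z_+,z_-,\varphi(y_+))$ inside $\{y_+=y_-\}$. It has a negative weight if $\varphi$ is not convex.
\item If two vectors are special, the two functions $h=h_s$ are linear coordinates. Take the product of the two corner loci of $\max(h_+,h_-,0)$.
\end{itemize}

Let $\gamma$ be general. Choose $\mu$ which kills the vectors special along the legs of $\gamma$, such that $\mu\circ\tev$ has determinant $\pm i_\mu\ne0$ on $\Lambda_\gamma$, with $i_\mu>0$. This is possible because each leg moves within its stratum, and $\Lambda\cap\operatorname{span}J=0$. The gluing formula is
\begin{equation}\label{gf}
F_\gamma=\frac{\prod_e\abs{\alpha_e}}{i_\mu}\;W\Big(\mu^*pt\times\prod_e\Delta_e\Big).
\end{equation}
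The products are over internal edges, and $W$ counts tuples $(\gamma'_v)$ in which $\gamma'_v$ is a general curve whose legs are the star of $v$.

\section{Calculation of the weights $F_\gamma$}\label{relations}

Say that a weight is \emph{known} if it can be reduced to (\ref{initial}) as in Theorem \ref{terminates}. Say that a star is known if every general curve with those legs has known weight. By (\ref{gf}) and Lemma \ref{finite}, $F_\gamma$ is known once the stars of its vertices are known. So we must show that every star is known. We measure stars using the classical monotonicity formula for stationary graphs.

\begin{lemma}\label{mono}
Let $\Gamma$ be a tropical curve in a Euclidean space which is balanced except perhaps at a vertex $v$. Then
\[\sum_{e\text{ leaving }v}\norm{\alpha_e}\le\sum_{\text{legs}}\norm{\alpha_e}.\]
If equality holds, each component of $\Gamma\setminus\{v\}$ maps either to the image of $v$ or into an open ray from that point. In particular, a balanced curve whose legs are all contracted is constant.
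\end{lemma}

\begin{proof}
Let $r$ be the distance from the image of $v$. It is convex along each edge. The sum of its outgoing slopes at a balanced vertex is nonnegative, and at $v$ this sum is the left hand side. Add these sums over all vertices, and add the increase in slope along each edge. The total is the right hand side. If equality holds, then $r$ is linear on each edge, and any other vertex with $r=0$ has only contracted edges.
\end{proof}

\subsection{Flat stars}

Call a star, or a vertex, \emph{flat} if all its vectors lie in $L$. Flat stars behave as in Parker's convex case.

The functions $h_s$ are linear on $L$. Applying $h_s$ to (\ref{balance}) shows that a flat vertex has
\begin{equation}\label{positive}
d_{v,s}=\sum_eh_s(\alpha_e)\ge0.
\end{equation}
If the legs of $\gamma$ are flat, then its projection to $\R^3/L$ is balanced with contracted legs, and so is constant. By (\ref{bigger}), every vertex of $\gamma$ is then flat.

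\begin{lemma}\label{flat}
A general curve with flat legs and a single vertex, lying on $\Lambda$, appears in the list (\ref{initial}). Every flat star is known.
\end{lemma}

\begin{proof}
Such a curve has $m+\sum d_s=\dim\Lambda\le3-\abs J$. If $J=\emptyset$, it has three legs and does not slide, so it is in the list. Otherwise $m+\sum d_s\le2$. If all $d_s$ vanish, the legs are $\pm\alpha\in\Lambda$ and the vertex slides. So $m=1$, $\sum d_s=1$ and $\dim\Lambda=2$, and we have a leaf.

For the second claim use lexicographic induction on three quantities: $3-\dim\Lambda$, the mass $\sum\norm{\alpha_i}+\sum d_s\norm s$, and the number of zero legs. Only finitely many masses lie below any bound. Let $\gamma$ be a general curve with flat legs, other than a single vertex on $\Lambda$. Its vertices off $\Lambda$ are known by (\ref{bigger}).

Let $v$ be a vertex on $\Lambda$. Balance $\gamma$ by adding $d_{w,s}$ legs $s$ at every vertex $w$. By Lemma \ref{mono}, the mass of $v$ is at most the mass of the legs. Suppose they are equal, and let $w$ be another vertex. All edges at $w$ lie on the ray from $v$ through $w$. No leg was added at $w$, since $w-v\in K$ and $s\notin K$. So $w$ would slide unless it had a zero leg. Hence $v$ has fewer zero legs than $\gamma$.
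\end{proof}

\begin{lemma}\label{vanish}
The sum (\ref{gf}) is empty, so that $F_\gamma=0$, in each of these cases.
\begin{enumerate}
\item The edges at some vertex $w$ are all multiples of one vector in $\Lambda_w$, and at least three are nonzero.
\item There are a cycle in $\gamma$ and a nonzero linear function $y$ which kills all edges and all special vectors at the vertices of the cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The star of $w$ is flat with all $d_s=0$. By (\ref{positive}), any $\gamma'_w$ is balanced, so it lies on a line. The rank of $\tev$ is then at most $2$ plus the number of zero legs, which is less than $n$. So no $\gamma'_w$ is general.

(2) By Lemma \ref{mono}, $y$ is constant on $\gamma'_w$ for each vertex $w$ of the cycle. For each edge of the cycle, the constraint $\Delta_e$ sets $y_+-y_-$ equal to a generic constant. These constants do not add to zero around the cycle.
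\end{proof}

\subsection{Stars which are not flat}

Fix a local model with $L\ne\R^3$, and fix $s\in J$. Write $s'$ for the other element of $J$, if there is one. Let
\[p:\R^3\to\R^3/\operatorname{span}J,\qquad\pi:\R^3\to\R^3/\R s\]
be the projections. Define the \emph{size} of a star to be the pair
\[A=\sum_i\norm{p\alpha_i},\qquad M=\sum_i\norm{\pi\alpha_i}+d_{s'}\norm{\pi s'},\]
ordered lexicographically. The last term is omitted if $\abs J=1$. The function $h_{s'}$ is a linear function plus a function pulled back by $p$, so $d_{s'}\ge-cA$ for a constant $c$. It follows that sizes are well ordered. Subtracting $s$ from a leg does not change the size, and this is the reason for the definition.

We now make precise the bending in Theorem \ref{vertex}. Take a curve with a single vertex $v\in\Lambda$ and a leg $\alpha$ with $\pi\alpha\ne0$. To \emph{bend} this leg, put a vertex $w$ on it and continue from $w$ with derivative $\alpha-s$. If $h_s(w)=0$, then $d_{w,s}=1$. Otherwise, join $w$ by an edge of derivative $s$ to a leaf on $\{h_s=0\}$.

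\begin{lemma}\label{dominant}
Let $\gamma$ be a general curve in $K$ whose legs are not flat. The size of any vertex $v\in\Lambda$ is at most the size of the legs. Call $v$ dominant if the sizes are equal. If $v$ is dominant, every other vertex is flat, and one of the following holds.
\begin{enumerate}
\item[(i)] In no term of (\ref{gf}) does $\gamma'_v$ have a dominant vertex.
\item[(ii)] The star of $v$ has $m(v)\le m$, and it has $n(v)<n$ unless $v$ is the only vertex. If $m(v)=m$ and $n(v)=n-1$, then $\gamma$ comes from the star of $v$ by bending one leg.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $p\gamma$ is balanced, so $A(v)\le A$ by Lemma \ref{mono}. Suppose $A(v)=A$. Then the edges at any other vertex $w$ lie in $\R(w-v)+\operatorname{span}J$, so $w$ is flat by (\ref{bigger}). In particular $d_{w,s'}\ge0$. Add $d_{w,s'}$ legs $\pi s'$ to $\pi\gamma$ at each $w\ne v$. The result is balanced away from $v$, so Lemma \ref{mono} gives $M(v)\le M$.

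Let $v$ be dominant. An added leg would lie on a ray from $\pi v$ along which $h_{s'}<0$, so $d_{w,s'}=0$ for all $w\ne v$. Call the components of $\gamma\setminus\{v\}$ \emph{branches}. Under $\pi$, a branch maps either to $\pi v$, when we call it vertical, or into an open ray from $\pi v$, when we call it lateral.

A vertical branch lies on the ray $v-\R_{\ge0}s$. By Lemma \ref{vanish}(1), either (i) holds, or each vertical branch is a single zero leg or a straight ray with some zero legs attached.

Next suppose that $C$ is a lateral branch and $C\cup\{v\}$ contains a cycle. We show that (i) holds. Let $y$ be a nonzero linear function killing $s$ and the edges of $C$. Suppose that $\gamma'_v$ has a dominant vertex $v'$ in some term of (\ref{gf}). The legs of $\gamma'_v$ corresponding to edges of $C$ project into a ray from $\pi v'$, so $y=y(v')$ on all of them. There are two cases.

If $s'$ is absent or is not special along $C$, then $y$ kills every vector special on $C$. The proof of Lemma \ref{vanish}(2) gives a contradiction.

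Otherwise $h_{s'}$ vanishes on $C$ and is linear near $C$, so we may take $y=h_{s'}$ there. Here $\Lambda=0$, so $y(v')=0$. For $w\in C$, the star of $w$ is flat with $d_{s'}=0$. By (\ref{positive}) and Lemma \ref{mono}, $y$ has a constant value $y_w$ on $\gamma'_w$. For each internal edge $e$ of $C\cup\{v\}$, the constraint $\Delta_e$ sets one of $y_+$, $y_-$ and $y_+-y_-$ equal to a generic constant. Because there is a cycle, these equations outnumber the unknowns $y_w$. This is again a contradiction.

So if (i) fails, $\gamma$ is a tree. Let a branch $C$ have $m_C$ legs, and put $d_C=\sum_{w\in C}d_{w,s}\ge0$. We have $m_C\ge1$; for a lateral branch this follows from Lemma \ref{mono}. Therefore $m(v)\le m$, and
\[n-n(v)=\sum_C(m_C-1+d_C).\]
A branch with $m_C=1$ and $d_C=0$ is a straight ray or a zero leg, and has no vertices because they would slide. A branch with $m_C=1$ and $d_C=1$ becomes a balanced tree with three ends when we add a leg $s$, so it is a bent leg. This proves (ii).
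\end{proof}

Translation by $\Lambda$ acts freely on curves whose legs are not flat. So a star which is not flat and has $n<\dim\Lambda$ has no general curves, and any curve containing such a vertex has weight $0$.

\subsection{Proof of Theorem \ref{vertex}}

Let $\gamma$ be as in the theorem. By Lemma \ref{flat} its legs are not flat, so there is a leg $\alpha\notin L$, and $\ell$ exists. We have $n=\dim\Lambda\le1$. Let $y$ be a primitive linear function killing $\alpha$ and $s$.

\begin{lemma}\label{pivot}
The curve $\gamma^+$ obtained by bending $\alpha$ is general. It has $\ell(\gamma^+)=1$ and
\[F_{\gamma^+}=\frac{[k]}{k\lambda}F_\gamma.\]
\end{lemma}

\begin{proof}
The lattice $\Lambda_{\gamma^+}$ is generated by the integral translations in $\Lambda$ and by a unit change in the length of the edge from $v$ to $w$. The latter changes $\ell$ on the bent leg by $\ell(\alpha)=1$. This proves the first two claims.

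In any local model, the general curves with the single leg $-s$ are leaves on flat parts of $\{h_s=0\}$. There is one over each generic point of the evaluation space, with lattice index $1$. So gluing on a leaf multiplies by $1/\lambda$ and leaves the edge unconstrained.

Now consider a general curve whose legs are the star of $w$. This star is flat with $n=3$. By (\ref{positive}) and Lemma \ref{mono}, $y$ is constant on the curve. With $y$ fixed, $\tev$ has rank at most $2$: either there are two legs, or there are three legs of a balanced plane curve, whose moments add to zero. So $y$ varies as the curve deforms. If $s'$ is special at $w$, then $h_{s'}=\pm y$, so the curve misses $\{h_{s'}=0\}$. By Lemma \ref{vanish}(2), its weight vanishes unless it is a tree. It then has one interior vertex, with edges $-\alpha$, $\alpha-s$ and $s$. Together with the leaf, this has weight $[k]/(k\lambda)$.

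Apply (\ref{gf}), using an integral multiple of $\ell$ on the bent leg as one component of $\mu$. If $\dim\Lambda=1$, balancing provides a second leg of $\gamma$ outside $L$, and we put the other component of $\mu$ on that leg. After dividing by the determinant of that component, the vertex $v$ contributes $F_\gamma$ times the class of a point in the evaluation space of the edge $\alpha$. There is one trivalent curve with its edge $-\alpha$ at a given position and with a given value of $\ell$. Its normalized multiplicity is $\ell(\alpha/\abs\alpha)=1/\abs\alpha$, which cancels the factor $\abs\alpha$ in (\ref{gf}).
\end{proof}

Now count curves in $K$ with the legs of $\gamma^+$. Constrain the value of $\ell$ on the leg $\alpha-s$. If $\Lambda=\R u$, constrain the value of $y$ on this leg as well. These constraints have the form $\mu^*pt$, up to a rational factor. Indeed $h_s(\alpha-s)>0$, so $s$ is not special for this leg, and $\ell(s')=0$.

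A general curve $\gamma'$ with at least one vertex moves, modulo $\Lambda$, in a ray given by scaling. So it meets the constraint exactly when the prescribed value of $\ell$ has the sign of $\ell(\gamma')$. Its multiplicity is $\abs{\ell(\gamma')}$, times the common factor $\abs{y(u)}$ if $\Lambda=\R u$. A line without vertices has $n=2$, so it can occur only in case (1). In case (2), equating the counts for positive and negative values of $\ell$ therefore gives
\[\sum_{\gamma'}\ell(\gamma')\frac{F_{\gamma'}}{\abs{\Aut\gamma'}}=0.\]
With Lemma \ref{pivot}, this is (\ref{relation}).

In case (1), $n=1$ gives $d_s=-1$, so the legs of $\gamma^+$ are $\pm(\alpha-s)$. Any curve with these legs lies in a plane $y=\text{const}$. By Lemma \ref{vanish}(2), only trees count. In a tree, the edges on the path between the legs project under $\pi$ to $\pm\pi\alpha$, and the other edges project to $0$. So each vertex is flat or dominant.

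If all vertices are flat, (\ref{positive}) shows that the curve is balanced, and so is a line. If there is a dominant vertex, the last part of the proof of Lemma \ref{dominant} applies, with $m(v)=2$. So a curve of nonzero weight is either $\gamma^+$, or is bent on the other leg and has $\ell=0$.

The lines in the interior of $K$ are those with $\ell<0$. The vectors $s$ and $u$ span a sublattice of index $\abs{\det(\alpha,s,u)}/\abs{\alpha-s}$ in the lattice of such a line, and the line has weight $1/\abs{\alpha-s}$. Equating the two counts gives
\[\abs{y(u)}\frac{[k]}{k\lambda}F_\gamma=\frac{\abs{y(u)}}{\abs{\det(\alpha,s,u)}}.\]
This proves Theorem \ref{vertex}.

\subsection{Proof of Theorem \ref{terminates}}

By Lemma \ref{flat}, we need only treat stars which are not flat and have $n\ge\dim\Lambda$. Use lexicographic induction on
\[(3-\dim\Lambda,\ A,\ M,\ m,\ n).\]
Fix $K$ and the size $(A,M)$. The following weights are known for all $m$ and $n$.
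\begin{enumerate}
\item[(a)] The weight of a curve with no dominant vertex. Each of its vertices is off $\Lambda$ or has smaller size.
\item[(b)] The weight of a curve satisfying Lemma \ref{dominant}(i). Its gluing formula involves only flat stars and curves as in (a).
\end{enumerate}

Let $\gamma$ be any other general curve with the given legs. It has a dominant vertex $v$ and satisfies Lemma \ref{dominant}(ii). If there are other vertices, they are flat, and the star of $v$ is known by induction on $(m,n)$. So $F_\gamma$ is known.

Suppose finally that $v$ is the only vertex, so that $n=\dim\Lambda$. In case (1) of Theorem \ref{vertex} we are done. In case (2), the legs of a curve $\gamma'$ in (\ref{relation}) have the same $A$, $M$ and $m$ as those of $\gamma$, and have virtual dimension $n+1$. The weight $F_{\gamma'}$ is known in cases (a) and (b). Otherwise $\gamma'$ has a dominant vertex $v'$ with $m(v')\le m$ and $n(v')\le n$. The weight is zero if $n(v')<n$, and is known by induction if $m(v')<m$.

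In the remaining case, $\gamma'$ comes from the star of $v'$ by bending one leg. If this is the leg $\alpha-s$, then $\gamma'=\gamma^+$, which is omitted from the sum. If it is another leg, then the leg $\alpha-s$ starts on $\Lambda$, so $\ell(\gamma')=0$. Thus every nonzero term of (\ref{relation}) is known. This proves Theorem \ref{terminates}.

\section{Calculating Gromov--Witten invariants}\label{examples}

\subsection{Double covers of a rigid curve}

This example is a check, and is not used in the proofs. Let $C\subset X$ be an extremal toric curve with normal bundle $\mathcal O(-1)^{\oplus2}$, and let $D=\emptyset$. In coordinates $(x,y,z)$, the corresponding local model has
\[s=(0,0,-1),\quad s'=(0,-1,0),\quad h_s=z+\max(x,0),\quad h_{s'}=y+\max(x,0).\]
The positive $z$-axis is a fold with special vector $s'$. Put $a=(1,-1,-1)$, $b=(-1,0,0)$ and $c=(2,-2,0)$. Write $F(\cdots)$ for the weight of a vertex at the origin and $F'(\cdots)$ for the weight of a vertex on the fold. We always bend the first leg. In each use of (\ref{relation}) below, one curve contributes.

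Theorem \ref{vertex}(1) gives $F'(a-s,b)=\lambda/[1]$. For $\ell=-z$, this vertex has $\ell(\gamma')=-1$. So $F(a,b)=\lambda^2/[1]^2$. Attaching two leaves gives the invariant $1/[1]^2$ for the class of $C$.

For the class of $2C$, start with $F'(c,b,b)$ and $\ell=-y-x/2$. The contributing curve has two vertices on the fold, each with edges $b$ and $a-s$. The two edges $a-s$ run along the boundary to a vertex $w$ carrying the leg $c-s'$. In the gluing formula these two edges are separated; the lower one bends and then meets the upper one. So $w$ contributes $[1]^2/\lambda$, and the curve has weight $\lambda$. It has $\ell(\gamma')=1/2$, so
\[F'(c,b,b)=-\lambda^2/[2].\]
For $F(c+s,b,b)$, take $\ell=-z$. The vertex just computed has $\ell(\gamma')=-1$, so
\[F(c+s,b,b)=-2\lambda^3/[2]^2.\]
For $F(a,a,b,b)$, the contributing curve has this last vertex, with its edge $c+s$ splitting into $a-s$ and $a$. The splitting contributes $[1]$, and $\ell(\gamma')=1$. So
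\[F(a,a,b,b)=2\lambda^4/[2]^2.\]
Attaching four leaves and dividing by $4$ automorphisms gives
\[\frac1{2\,[2]^2}=\frac1{2(2\sin\lambda)^2}.\]
Both answers agree with the multiple cover formula $1/(k[k]^2)$ of Faber and Pandharipande \cite{FP}. That formula also shows that the largest $k$ allowed by Corollary \ref{poles} can occur.

\subsection{Proof of Corollary \ref{poles}}

For each weight in (\ref{initial}), $\lambda^{d-z}F_\gamma$ is a polynomial in the $[j]$, where $d=\sum d_s$ and $z$ counts zero legs. The gluing formula respects the power of $\lambda$. So does Theorem \ref{vertex}, since bending a leg increases $d$ by $1$. It remains to bound the integers $k$ by whose $[k]$ we divide.

A curve in $P$ with nonzero weight is the tropical part of a holomorphic curve in the degeneration of $X$ used in Section \ref{exploded}. Projecting to $X$ writes $\beta$ as a sum of classes which are effective or zero, including one class $\beta_v$ for each vertex. Divisions arise only from vertices $v$ which are not flat.

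Suppose $v$ is in the interior of a two dimensional cone of the fan. Let $x$ be a primitive linear function vanishing on that cone. Then $\beta_v$ is $e=\frac12\sum\abs{x(\alpha_i)}$ times the corresponding toric curve, where the $\alpha_i$ are the edges at $v$. By Lemma \ref{mono}, this quantity does not increase during the recursion. Each leg $\alpha$ that we bend has $x(\alpha)\ne0$, and $k$ divides $x(\alpha)$. So $k\le e$.

Otherwise $v=s$, and $\beta_v$ is the class of a curve in the divisor of $s$. Its Newton polygon $\Pi$ is dual to the projection of the star of $v$ along $s$. A vertex of a plane tropical curve has its polygon inside a translate of the Newton polygon of the curve, and bending does not change the projection. So every polygon met in the recursion fits inside $\Pi$. Hence $\Pi$ contains a lattice segment of length $k$. The linear system of $\beta_v$ then contains the divisor of $\chi(1+\chi')^k$ for some characters $\chi$ and $\chi'\ne1$. This writes $\beta_v=k\beta'+\beta''$, as required.

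\subsection{Blowups and stable pairs}

The iterated blowups of $X$ at $r$ points form a connected smooth projective family. It has toric members, obtained by blowing up a torus fixed point at each step. By deformation invariance, the correspondence formula computes the primary invariants in nonzero classes of the blowup of $X$ at any $r$ points. For $X=\mathbb CP^3$ this is a three dimensional counterpart of \cite{tec}.

By \cite[Theorem A]{MR}, the corresponding count of possibly disconnected curves also gives the primary stable pair invariants of $(X,D)$, after the substitution $q=-e^{i\lambda}$ and the normalization given there. So the sheaf counting formula of \cite[Section 5]{3d} also extends beyond the convex case.

\section{Proof of the formulae using exploded manifolds}\label{exploded}

\subsection{Results used}

Section 6.4 of \cite{3d} constructs a toric degeneration of $X$, by blowing up strata of $X\times\{0\}$ in $X\times\mathbb C$. This construction uses no convexity. Exploding it gives a connected family containing the explosion of $(X,D)$ and a fiber $\ex X$ with tropical part $P$. Up to refinement, the tropical completion of $\ex X$ at a point of $P$ is the explosion of the toric pair attached to the local model there.

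Let the target be $\ex X$ or one of these completions. Tropical parts of holomorphic curves satisfy (\ref{balance}), and the virtual class $[\mathcal M]$ has complex dimension $n$. The part of the target over any tropical point is an affine variety, so a curve in a nonzero class has nonconstant tropical part. We use the following results of Parker, which hold for these targets without any convexity assumption.
\begin{enumerate}
\item[(E1)] Gromov--Witten invariants are unchanged in connected families and under refinement. The virtual class for a tuple of curves is the product of the virtual classes. See \cite{vfc} and \cite[Section 5.2]{egw}.
\item[(E2)] Let $\theta$ be a closed form pulled back from the smooth part of a refinement of the evaluation space. In each genus, $\int_{[\mathcal M]}ev^*\theta$ is the sum over tropical curves $\gamma$ of $\int_{[\mathcal M\tc\gamma]}(ev^*\theta)\tc\gamma$, and finitely many terms are nonzero. Here $\tc\gamma$ denotes tropical completion. See \cite[Lemma 7.7]{vfc}.
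\item[(E3)] A stratum of $[\mathcal M]$ containing a curve with tropical part $\gamma$ has as its tropical part the space of deformations of $\gamma$. So $[\mathcal M\tc\gamma]$ is empty if this space has dimension greater than $n$. If it has dimension $n$, then $[\mathcal M\tc\gamma]$ is a weighted sum of copies of $\ex T^n$, on which evaluation is a monomial map with tropical part $\tev$. See \cite[Sections 6.1 and 6.4]{3d}.
\item[(E4)] Let $\eta_\gamma$ be the pushforward of $\lambda^{2g-2+m}$ from $[\mathcal M\tc\gamma]$ by evaluation. Let $\eta_v$ be the analogous pushforward for the star of a vertex $v$. Then
\[\int\eta_\gamma\wedge\theta=\frac{\prod_e\abs{\alpha_e}}{\abs{\Aut\gamma}}\int\theta\wedge\bigwedge_e\Delta_e\wedge\bigwedge_v\eta_v,\]
where $e$ runs over internal edges. See \cite[Theorem 4.7]{egw} and \cite{gfgw}.
\end{enumerate}

\subsection{Definition of $F_\gamma$}

By (E1), $\eta_v$ depends only on the star of $v$. We may therefore ignore the subdivision of $Q$ and the bivalent vertices that it forces. By (E4), $\eta_\gamma$ depends only on the type of $\gamma$. Apply (E3) to a generic curve of that type. If $\dim P_\gamma>n$, we get $\eta_\gamma=0$. If $\gamma$ is general, we get a unique series $F_\gamma$ such that
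\begin{equation}\label{Fdef}
\int\eta_\gamma\wedge\mu^*pt=i_\mu\frac{F_\gamma}{\abs{\Aut\gamma}}
\end{equation}
for every $\mu$ as in (\ref{gf}). This is our definition of $F_\gamma$. For the curves in (\ref{initial}) it agrees with that of \cite{3d}.

\subsection{Correspondence formula}

Work in one genus at a time. Then finitely many types are relevant, and we may take $\epsilon$ to be rational. The choice of $\epsilon$ has the following consequence. Let $\xi$ be a point of the tropical evaluation space, and let $\sigma$ be the cone of $Y$ containing $\xi-\epsilon$ in its relative interior. Then every vector special at $\xi$ is a generator of $\sigma$.

Hence translation by the element $\mathfrak t^{-\epsilon}$ of the evaluation torus extends over the special divisors. It defines a map $\rho$ to $Y$ from a refinement of the evaluation space. Let $\tau$ be the parameter of the degeneration, or of the trivial family in the case of a local model. After a base change, translation by $\tau^{-\epsilon}$ defines such a map on the whole family, and at $\tau=1$ it is the original map to $Y$. By (E1), we may compute the invariant using $\rho^*\theta$.

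Apply (E2), and suppose $\tev(\gamma)-\epsilon$ is in the relative interior of $\sigma$. The tropical completion of $\rho^*\theta$ at $\tev(\gamma)$ is pulled back from the orbit closure of $\sigma$. So $\gamma$ contributes nothing unless $\operatorname{codim}\sigma\ge n$. Since $\epsilon$ is generic, the map $P_\gamma\to\R^N/\operatorname{span}\sigma$ is a submersion, so $\dim P_\gamma\ge\operatorname{codim}\sigma$. As $\eta_\gamma=0$ when $\dim P_\gamma>n$, a contributing curve has
\[\dim P_\gamma=\operatorname{codim}\sigma=n.\]
In particular, $\gamma$ is general.

On the orbit closure, $\theta$ is $m_\sigma$ times the class of a point. Now apply (\ref{Fdef}) with $\mu$ the quotient map $\Z^N\to\Z^N/\Lambda_\sigma$, which kills the vectors special at $\tev(\gamma)$. The contribution of $\gamma$ is exactly its term in (\ref{W}). This proves the correspondence formula for $P$ and for local models. By (E1), the same argument applies to tuples.

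\subsection{Gluing formula}

Substitute $\theta=\mu^*pt$ in (E4). Evaluate the left hand side by (\ref{Fdef}), and the right hand side by the correspondence formula for tuples. The result is (\ref{gf}).

It remains to justify the description of $\Delta_e$ in Section \ref{formula}. The open part of the evaluation space of $e$ is $\mathbb C^j\times(\mathbb C^*)^{2-j}$, where $j$ is the number of special vectors. The diagonal is cut out by equating the two copies of each monomial coordinate. For an invertible coordinate, this gives the closure of a subtorus, with tropical cycle $y_+=y_-$.

Restrict to these subtori, and let $w$ be a coordinate with a simple zero along a special divisor. Let $z$ be the linear function giving its order of pole. The divisor $w_+=w_-$ is linearly equivalent to the toric divisor which records the orders of pole of $w_+-w_-$. The corresponding piecewise linear function is $\max(z_+,z_-)$ on non-special cones, and vanishes on special vectors. If $h_s=z-\varphi(y)$, this function is $\max(z_+,z_-,\varphi(y_+))$, and when $j=2$ we have $\varphi=0$. Its corner locus is the cycle given in Section \ref{formula}.

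\end{document}
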